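\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\Hom{\operatorname{Hom}}
\def\Span{\operatorname{Span}}
\def\sq{\subseteq}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\s{\mathfrak s}
\def\z{\mathfrak z}
\def\ii{\mathfrak i}
\def\su{\mathfrak{su}}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\title{Totally Geodesic Submanifolds of Small Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A totally geodesic submanifold is called maximal if it lies in no larger proper one, and reflective if it is a component of the fixed point set of an isometric involution. Let $\Sigma$ be a maximal totally geodesic submanifold of codimension $k$ in a complete, simply connected, analytic Riemannian manifold, such as a homogeneous space. We prove that either $\Sigma$ is reflective, of a kind modelled on the Stiefel manifolds, or the Killing fields tangent to $\Sigma$ have codimension at most $k(k+15)/2$ among all Killing fields and include every simple subalgebra of rank greater than $9k$. We deduce that in a simply connected homogeneous space of a simple Lie group of rank $r$, with any invariant metric, every totally geodesic submanifold of codimension less than $r/9$ is reflective. We show that a left-invariant metric on the group itself has no proper totally geodesic submanifold of such small codimension. We give consequences for compact homogeneous spaces and for nilpotent Lie groups. Examples show that the term $k^2/2$ and the linear dependence on the rank are optimal.
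\end{abstract}

\maketitle

\section{Introduction}

Cartan's description of the totally geodesic submanifolds of a symmetric space by Lie triple systems has no comparably simple counterpart for other homogeneous spaces. There the subject has advanced mainly one class of spaces at a time; see \cite{Eb,KP,CHN2,OR,LR}. We start from the work of Cairns, Hini\'c Gali\'c and Nikolayevsky \cite{CHN1}. They proved that a totally geodesic subalgebra of codimension one in a nilpotent metric Lie algebra is a direct summand, and that among filiform algebras only the standard one can have a totally geodesic subalgebra of codimension two. Our aim is to show that small codimension is restrictive in every homogeneous space, for every value of the codimension, and for submanifolds that are not assumed to be subgroups.

Let $M$ be a complete, simply connected, real analytic Riemannian manifold. Simply connected homogeneous spaces are of this kind. A subspace of $T_pM$ is called \emph{totally geodesic} if it is tangent to a totally geodesic submanifold. By analyticity, this submanifold can be taken to be complete, connected and immersed, and it is then unique; see \cite{Her,LR}.

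\begin{Definition}
A proper totally geodesic submanifold or subspace is \emph{maximal} if it is contained in no larger proper one. A submanifold is \emph{reflective} if it is a component of the fixed point set of an involutive isometry of $M$.
\end{Definition}

Notice that a reflective submanifold of a homogeneous space is an orbit of a group of isometries, as one sees by averaging Killing fields over the involution. This is not true of totally geodesic submanifolds in general \cite{OR,LR}.

Small codimension is well understood in two situations. The first is that of irreducible symmetric spaces, where Onishchik \cite{On} called the least codimension of a proper totally geodesic submanifold the \emph{index}. Berndt and Olmos proved that the index is at least the rank \cite{BO1}. They also proved, partly with Rodr\'iguez, that it is attained by a reflective submanifold, except in $G_2/SO(4)$ and its dual \cite{BO2}. The second is codimension one, where Nikolayevsky \cite{Ni} gave a classification in all simply connected homogeneous spaces. We know of no earlier structure theorem for general homogeneous spaces in higher codimension.

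Any such theorem must allow for the following example. Let $\F$ be $\R$, $\mathbb C$ or $\mathbb H$, and write $U(m,\F)$ for $O(m)$, $U(m)$ or $Sp(m)$ respectively. Give the Stiefel manifold $U(m+n,\F)/U(m,\F)$ of orthonormal $n$-frames any invariant metric. The frames lying in a hyperplane of $\F^{m+n}$ form a reflective submanifold of codimension $n\dim_\R\F$, however large $m$ may be. We abstract this as follows, writing $\F^{m\times n}$ for the space of $m\times n$ matrices with inner product $\operatorname{Re}\tr(u^*v)$.

\begin{Definition}
A \emph{Stiefel group} at $p\in M$ is a group $U(m,\F)$ of isometries fixing $p$ for which there is an orthogonal decomposition
\[
T_pM=\F^{m\times n}\oplus T',\qquad n\geq1,\quad m>8n,
\]
such that the group acts by left multiplication on $\F^{m\times n}$ and trivially on $T'$. A totally geodesic submanifold is of \emph{Stiefel type} if, for a Stiefel group at one of its points, its normal space consists of the matrices whose columns lie in a given line of $\F^m$. We use the same term for its tangent space at that point.
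\end{Definition}

A submanifold of Stiefel type is reflective, the involution being the element of $U(m,\F)$ that is $-1$ on the line and $1$ on its orthogonal complement. Our main result says that all other maximal totally geodesic submanifolds of small codimension are preserved by nearly the whole isometry group. Let $\ii$ be the Lie algebra of Killing fields of $M$, and let $\ii_\Sigma$ be the subalgebra of those tangent to $\Sigma$.

\begin{theorem}\label{T:main}
Let $\Sigma$ be a maximal totally geodesic submanifold of $M$ of codimension $k$ that is not of Stiefel type. Then
\begin{enumerate}[\rm (a)]
\item $\ii_\Sigma$ has codimension at most $k(k+15)/2$ in $\ii$,
\item $\ii_\Sigma$ contains every simple subalgebra of $\ii$ of rank greater than $9k$.
\end{enumerate}
\end{theorem}

When a simple group acts transitively, maximality is not needed.

\begin{theorem}\label{T:refl}
Suppose that a simple Lie group of rank $r$ acts transitively by isometries on $M$. Then every totally geodesic submanifold of codimension less than $r/9$ is reflective. In particular, it is an orbit of a group of isometries.
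\end{theorem}

\begin{theorem}\label{T:index}
For every left-invariant metric on a simple Lie group of rank $r$, every proper totally geodesic submanifold has codimension at least $r/9$.
\end{theorem}

Thus, for each $k$, only finitely many simple Lie algebras have an inner product with a totally geodesic subspace of codimension $k$. The bound has the correct order, since the subgroup $S(U(r)\times U(1))$ of $SU(r+1)$ has codimension $2r$ and is totally geodesic for the bi-invariant metric. For symmetric metrics the results of \cite{BO1,BO2} are much more precise. The point here is that the metric is arbitrary.

By \cite{Ni}, a compact simply connected homogeneous space with a totally geodesic hypersurface has a round sphere as a factor. In codimension $k$, Stiefel manifolds take the place of spheres, and everything else comes from spaces of bounded dimension. We write $\su(m,\F)$ for $\mathfrak{so}(m)$, $\su(m)$ or $\mathfrak{sp}(m)$.

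\begin{theorem}\label{T:cpt}
Suppose that $M$ is compact and homogeneous, and let $\Sigma$ be a maximal totally geodesic submanifold of codimension $k$. Put $c=k(k+15)/2$. Then at least one of the following holds.
\begin{enumerate}[\rm (a)]
\item $\Sigma$ is of Stiefel type, and $\ii$ has an ideal $\su(m+n,\F)$, with $k=n\dim_\R\F$ and $m>8n$, whose orbits are equivariant quotients of the Stiefel manifold $U(m+n,\F)/U(m,\F)$.
\item $\Sigma$ is the preimage of a totally geodesic submanifold under a Riemannian submersion of $M$ onto a homogeneous space of dimension at most $c(c+1)/2$.
\end{enumerate}
\end{theorem}

Let us return to nilpotent groups. For nonsingular 2-step groups, Eberlein \cite{Eb} showed that totally geodesic submanifolds of sufficiently large dimension are cosets of subgroups. In arbitrary step we have:

\begin{corollary}\label{C:nil}
Let $\Sigma$ be a maximal totally geodesic submanifold of codimension $k$ in a simply connected nilpotent Lie group with a left-invariant metric. Then $\Sigma$ is a left coset of a totally geodesic subgroup, or a union of right cosets of a connected subgroup of codimension at most $k(k+15)/2$.
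\end{corollary}

Behind these results are two theorems in which no isometries are assumed to exist. They are in the spirit of Schur's theorem and Cartan's axiom of planes \cite{Car}, in that a large supply of totally geodesic submanifolds produces symmetry. By a \emph{family} of totally geodesic subspaces of $T_pM$ we mean a connected submanifold of a Grassmannian that consists of such subspaces.

\begin{theorem}\label{T:fam}
If a family of maximal totally geodesic subspaces of $T_pM$ of codimension $k$ has dimension greater than $k(k+13)/2$, then its members are of Stiefel type, and they are all congruent under isometries fixing $p$.
\end{theorem}

\begin{theorem}\label{T:eight}
For $p\in M$, the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item Any eight vectors of $T_pM$ lie in a proper totally geodesic subspace.
\item There is a Stiefel group at $p$.
\end{enumerate}
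\end{theorem}

We do not claim that the numbers $8$, $9$, $13$ and $15$ are best possible. However, metric nilpotent Lie algebras show that the term $k^2/2$ in Theorems \ref{T:main} and \ref{T:fam} cannot be lowered, and that maximality cannot be dropped from Theorem \ref{T:fam}.

\begin{proposition}\label{P:sharp}
\begin{enumerate}[\rm (a)]
\item For $k\geq3$, the Heisenberg algebra of dimension $2k-1$, with any inner product, has a family of dimension $k(k-1)/2$ of maximal totally geodesic subspaces of codimension $k$. They are subalgebras, and none is of Stiefel type. For some inner products they are not all congruent. For others, $\ii_\Sigma$ has codimension at least $k(k-1)/2$ for each corresponding subgroup $\Sigma$.
\item For $n\geq4$, the standard filiform algebra $L_n$ has an inner product with a finite isotropy group and an $(n-3)$-dimensional family of totally geodesic subalgebras of codimension three.
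\end{enumerate}
\end{proposition}

Our method is to study the holonomy of the tautological bundle over a family of totally geodesic subspaces. Several ingredients have precedents. The family of translates of $\Sigma$ through a point is the Gauss image used for hypersurfaces in \cite{Ni}. Lemma \ref{L:hol} is a pointwise form of the fact that the orthogonal holonomy of a totally geodesic foliation is isometric; see \cite{Ca}. The ranks $r_j$ of Section \ref{S:prel} are modelled on the dimensions of higher secant varieties \cite{Za}. Lemma \ref{L:AVE} is an application of the index criterion of Andreev, Vinberg and \`Elashvili \cite{AVE}.

Section \ref{S:prel} sets up the calculus of families. Section \ref{S:fam} contains the central step, Proposition \ref{P:core}, and the proofs of Theorems \ref{T:fam} and \ref{T:eight}. In Section \ref{S:hom} we prove Theorems \ref{T:main}--\ref{T:cpt} and Corollary \ref{C:nil}. Section \ref{S:ex} gives the examples of Proposition \ref{P:sharp}, and Lemma \ref{L:AVE} is proved in the Appendix.

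Lie groups are connected and Lie algebras are real. The rank of a semisimple Lie algebra is the dimension of a Cartan subalgebra. A property holds for \emph{generic} points of a vector space if it holds on a nonempty Zariski open set. We write $A^t$ for the adjoint of a linear map $A$ of Euclidean spaces, and we identify an isometry fixing $p$ with its differential at $p$.

\section{Preliminaries}\label{S:prel}

Fix $p\in M$ and put $T=T_pM$. Let $g_x$ be the metric in normal coordinates at the point $x\in T$. Expand $g_x(y,y)$ as a power series in $x$, and let $\cF$ be the set of its homogeneous components. These are polynomials on $T^2=T\times T$. From now on, $V$ and $W$ denote subspaces of $T$ that are orthogonal complements of each other.

\begin{lemma}\label{L:poly}
\begin{enumerate}[\rm (a)]
\item $V$ is totally geodesic if and only if, for all $f\in\cF$ and $z\in V^2$, the gradient of $f$ at $z$ lies in $V^2$.
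\item An orthogonal map of $T$ that preserves every $f\in\cF$ is the differential of an isometry of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The gradient condition says that
\[
g_x(y,w)=0\quad\text{and}\quad(\partial_wg)_x(y,y)=0
\]
for all $x,y\in V$ with $x$ small, and all $w\in W$. The first equation holds if $V$ is totally geodesic, because a Jacobi field along a geodesic of the submanifold stays normal if its initial data are normal. Whenever the first equation holds, $W$ is the normal space to $V$ at $x$, and by the Christoffel formula the $w$-component of the second fundamental form at $(y,y)$ is $-\frac12(\partial_wg)_x(y,y)$. This proves (a).

(b) The map defines an isometry near $p$. This extends to $M$, which is complete, simply connected and analytic \cite[Chapter VI]{KN}.
\end{proof}

It is convenient to record the members of a family by their normal spaces. So let $\cW$ be a connected manifold of $k$-dimensional subspaces $W$ for which $V$ is totally geodesic. The tangent space $\cT$ to $\cW$ at $W$ is a subspace of $\Hom(W,V)$. The spaces $V$ and $W$ form vector bundles over $\cW$, and projecting the ordinary derivative $\partial$ gives a metric connection $\nabla$ on each. For sections $v,w$ of these bundles and $A\in\cT$, we have
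\begin{equation}\label{E:conn}
\partial_Av=\nabla_Av-A^tv,\qquad \partial_Aw=\nabla_Aw+Aw.
\end{equation}
The curvature of the bundle $V$ is
\[
\Omega(A,B)=AB^t-BA^t.
\]

\begin{lemma}\label{L:hol}
Parallel transport in the bundle $V$ preserves the restriction to $V^2$ of each $f\in\cF$.
\end{lemma}

\begin{proof}
The velocity of a pair of parallel sections lies in $W^2$, while the gradient of $f$ lies in $V^2$.
\end{proof}

For $x=(x_1,\dots,x_j)\in V^j$, consider the linear map
\[
e_x:\cT\to W^j,\qquad A\mapsto(A^tx_1,\dots,A^tx_j).
\]
Let $\cT_x$ be its kernel and let $r_j$ be its largest rank, which is attained for generic $x$. Put $r_0=0$ and $\delta_j=r_j-r_{j-1}$. For generic $x\in V^{j-1}$ and $y\in V$, the number $\delta_j$ is the dimension of $\{A^ty:A\in\cT_x\}$. This space can only shrink when a vector is added to $x$, and $r_j=\dim\cW$ for $j\geq\dim T$. Hence
\begin{equation}\label{E:delta}
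k\geq\delta_1\geq\delta_2\geq\cdots\geq0,\qquad \sum_j\delta_j=\dim\cW.
\end{equation}
The $r_j$ are lower semicontinuous functions of $W$, so they are locally constant on a dense open subset of $\cW$. We call $\cW$ \emph{regular} if they are constant.

Consider the manifold $I_j=\{(W,x):W\in\cW,\ x\in V^j\}$ and its projection $\pi_j:I_j\to T^j$. By \eqref{E:conn}, the differential of $\pi_j$ at $(W,x)$ has image $V^j\oplus e_x(\cT)$ and kernel $\cT_x$. In particular:
\begin{equation}\label{E:open}
\text{if } r_j=jk, \text{ then the sets } V^j \text{ cover an open subset of } T^j.
\end{equation}

\begin{lemma}\label{L:const}
Let $\varphi:\cW\to T$ be a smooth map such that $d\varphi(\cT)\sq W$ at every member. Suppose that at some member there are $x,y\in V$ and a subspace $W_1\sq W$ with $e_{(x,y)}(\cT)=W_1\times W_1$. Then at that member, $d\varphi(\cT)$ is orthogonal to $W_1$.
\end{lemma}

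\begin{proof}
Extend $A,B\in\cT$ to commuting vector fields. By \eqref{E:conn}, the $V$-component of $\partial_A\partial_B\varphi=\partial_B\partial_A\varphi$ is $A\,d\varphi(B)=B\,d\varphi(A)$. So if $A\in\cT_x$, then for all $B$,
\[
\<d\varphi(A),B^tx\>=\<d\varphi(B),A^tx\>=0,
\]
and hence $d\varphi(A)\perp W_1$. The same holds for $A\in\cT_y$, and the hypothesis gives $\cT=\cT_x+\cT_y$.
\end{proof}

\begin{lemma}\label{L:plateau}
Suppose that $\cW$ is regular and that $0<\delta_{j+1}=\delta_{j+2}<k$ for some $j\geq0$. Then for no member of $\cW$ is $V$ maximal.
\end{lemma}

\begin{proof}
Put $\delta=\delta_{j+1}$. Fix a member $W$ and a generic $x\in V^j$. Since $\pi_j$ has constant rank near $(W,x)$, the nearby members orthogonal to $x_1,\dots,x_j$ form a submanifold, whose tangent spaces are the spaces $\cT_x$. Near $W$, this smaller family has $r_1=\delta$ and $r_2=2\delta$. We replace $\cW$ by it.

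For $y\in V$ put $W(y)=e_y(\cT)$. For generic $y,y'$, the map $e_{(y,y')}$ is onto $W(y)\times W(y')$, so $W(y+y')=W(y)+W(y')$. This space has dimension at most $\delta$, and so $W(y)=W(y')$. Call this common space $W_1$; it depends smoothly on $W$. By continuity, $A^tV\sq W_1$ for all $A\in\cT$. Thus every $A$ vanishes on the orthogonal complement $W_0$ of $W_1$ in $W$. So the derivative of a section of $W_0$ lies in $W$, and by Lemma \ref{L:const} it lies in $W_0$. Hence $W_0$ is a constant subspace of $T$.

Now $\pi_2$ takes values in $(W_0^\perp)^2$, and its generic rank is $2\dim V+2\delta=2\dim W_0^\perp$. So the sets $V^2$ cover an open subset of $(W_0^\perp)^2$. On this subset, and therefore on all of $(W_0^\perp)^2$, the gradient of each $f\in\cF$ lies in $(W_0^\perp)^2$. By Lemma \ref{L:poly}, $W_0^\perp$ is totally geodesic. It lies strictly between $V$ and $T$.
\end{proof}

\section{Families of totally geodesic subspaces}\label{S:fam}

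We need one fact about compact linear groups. Its proof is in the Appendix.

\begin{lemma}\label{L:AVE}
Let $H\sq SO(V)$ be a compact connected group with Lie algebra $\h$. Suppose that generic points of $V^6$ have nonzero isotropy algebra. Then $\h$ has a simple ideal $\n\cong\su(m_0,\F)$, and there is an orthogonal decomposition $V=\F^{m_0\times n}\oplus V'$ with $n\geq1$ and $m_0\geq5n$, such that $\n$ acts by left multiplication on $\F^{m_0\times n}$ and trivially on $V'$.
\end{lemma}

The next lemma passes from the holonomy of the family to constant structures on $T$.

\begin{lemma}\label{L:ext}
Suppose that $r_3=3k$ throughout $\cW$, and let $C$ be a parallel field of endomorphisms of the bundle $V$. Then there is a unique endomorphism $\hat C$ of $T$ such that, for every member of $\cW$, it agrees with $C$ on $V$ and preserves $W$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{E:open}. For existence, we use the fact that $C$ commutes with every $\Omega(A,B)$. Let $x,y,y'\in V$ be generic and let $A\in\cT_{(x,y)}$. Choose $B\in\cT$ with $B^tx=0$ and $B^ty=A^tCx$. Then $\Omega(A,B)x=0$, and so
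\[
0=\<\Omega(A,B)Cx,y\>=\<B^tCx,A^ty\>-\<A^tCx,B^ty\>=-\|A^tCx\|^2.
\]
Since $r_3=3k$, we have $\cT_x=\cT_{(x,y)}+\cT_{(x,y')}$. Hence $A^tCx=0$ for all $A\in\cT_x$. As $e_x$ is onto $W$, there is an endomorphism $S_x$ of $W$ with $A^tCx=S_xA^tx$ for all $A\in\cT$. For generic $x,y$ we obtain
\[
S_{x+y}(A^tx+A^ty)=S_xA^tx+S_yA^ty.
\]
The vectors $A^tx$ and $A^ty$ can be prescribed independently, so $S_x=S_y$. Thus there is a single $S$, depending smoothly on $W$, with $A^tC=SA^t$ for all $A$.

For $A\in\cT_x$ and $B\in\cT$ we now have
\[
CAB^tx=C\Omega(A,B)x=\Omega(A,B)Cx=ASB^tx-BSA^tx=ASB^tx.
\]
So $CA=AS$ for $A\in\cT_x$, and hence for all $A\in\cT=\cT_x+\cT_y$.

At each member define $\hat C=C\oplus S$ on $T=V\oplus W$. By \eqref{E:conn} and the two identities just proved,
\[
(\partial_A\hat C)v=0,\qquad(\partial_A\hat C)w=(\nabla_AS)w\in W,
\]
for $v\in V$ and $w\in W$. So for any fixed $t\in T$, Lemma \ref{L:const} applies to $\varphi=\hat Ct$, with $W_1=W$. Hence $\hat C$ is constant.
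\end{proof}

\begin{proposition}\label{P:core}
Suppose that $r_8=8k$ at $W\in\cW$. Then there is a Stiefel group at $p$, with decomposition $T=\F^{m\times n}\oplus T'$, having the following properties.
\begin{enumerate}[\rm (a)]
\item Every member near $W$ has the form $W_1\oplus W'$, where $W'\sq T'$ and $W_1$ consists of the matrices whose columns lie in a certain nonzero subspace of $\F^m$.
\item $(W')^\perp$ is totally geodesic.
\item If $V$ is maximal, then $W'=0$ and the subspace in {\rm(a)} is a line. So $V$ is of Stiefel type.
\end{enumerate}
\end{proposition}

\begin{proof}
Shrink $\cW$ to a ball about $W$ on which $r_8=8k$. Let $H\sq SO(V)$ be the closure of the holonomy group of the bundle $V$. It is compact and connected, and its Lie algebra $\h$ contains the operators $\Omega(A,B)$. By Lemma \ref{L:hol}, $H$ preserves the restriction to $V^2$ of each $f\in\cF$.

\emph{The holonomy algebra has a classical ideal.}
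Let $(x_1,\dots,x_8)\in V^8$ be generic. Choose $A\in\cT$ with $A^tx_i=0$ for $i\leq7$ and $A^tx_8\neq0$, and choose $w\in W$ with $Aw\neq0$. Choose $B\in\cT$ with $B^tx_i=0$ for $i\leq6$ and $B^tx_7=w$. Then $\Omega(A,B)$ annihilates $x_1,\dots,x_6$, while $\Omega(A,B)x_7=Aw\neq0$. So Lemma \ref{L:AVE} applies. It gives an ideal $\n=\su(m_0,\F)$ and a decomposition $V=V_1\oplus V'$, with $V_1=\F^{m_0\times n}$.

\emph{The commutant of $\n$ on $V_1$ is parallel.}
This commutant is the algebra $\F^{n\times n}$, acting by right multiplication. We extend its action by zero on $V'$. Since $\n$ is an ideal of the compact Lie algebra $\h$, each $X\in\h$ preserves $V_1$ and $V'$, and acts on $V_1$ by
\[
u\mapsto\alpha u+u\beta,\qquad\alpha\in\n,\quad\beta^*=-\beta.
\]
Suppose that $X$ annihilates three vectors whose components in $V_1$ are $u_1,u_2,u_3$. Then
\[
0=(Xu_a)^*u_b+u_a^*(Xu_b)=[u_a^*u_b,\beta]
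\]
for all $a,b$. The matrices $u_1^*u_2$ and $u_1^*u_3$ can be any two elements of $\F^{n\times n}$, and this algebra is generated over its centre by two elements. So if the three vectors are generic, $\beta$ is central, and $X$ commutes with the action of $\F^{n\times n}$.

Now take $(x_1,\dots,x_8)$ generic. As $r_8=8k$, every $A\in\cT$ is a sum $A_1+\dots+A_8$ with $A_a\in\cT$ and $A_a^tx_i=0$ for $i\neq a$. Decompose $B$ in the same way. Each $\Omega(A_a,B_b)$ annihilates at least six of the $x_i$. Hence $\Omega(A,B)$ commutes with $\F^{n\times n}$. The same argument applies at every member of $\cW$, after parallel transport of $\n$ and its commutant. By the Ambrose--Singer theorem, $H$ commutes with $\F^{n\times n}$. So each element of this algebra defines a parallel field of endomorphisms of the bundle $V$.

\emph{The decomposition of $T$.}
By Lemma \ref{L:ext}, these fields extend to endomorphisms of $T$ that preserve $V$ and $W$ at every member. By uniqueness, the extension respects products and adjoints. Therefore $T=\F^{m\times n}\oplus T'$ orthogonally, for some $m$, where $\F^{n\times n}$ acts by right multiplication on the first summand and by zero on $T'$. The submodules of $\F^{m\times n}$ are the sets of matrices whose columns lie in a given subspace of $\F^m$. So $W=W_1\oplus W'$ as in (a), for a subspace of dimension $m-m_0$, and $V=V_1\oplus V'$ with $V'\sq T'$.

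If $m=m_0$, the vectors of $\F^{m\times n}$ would be constant, and hence parallel, sections of the bundle $V$. This is impossible as $\n$ acts nontrivially. So $m>m_0$, which proves (a). For any eight vectors of $V$, the $8n$ columns of their components in $\F^{m\times n}$ span a space of dimension at most $m_0<m$. By \eqref{E:open}, this forces $8n\leq m_0$. Thus $m>8n$.

\emph{The group $U(m,\F)$ acts by isometries.}
Let $X$ belong to its Lie algebra, acting by left multiplication on $\F^{m\times n}$ and by zero on $T'$. Let $f\in\cF$, take any member of $\cW$, and let $z\in V^2$. If $P$ is the orthogonal projection onto $V$, then $df_z(Xz)=df_z(PXz)$ by Lemma \ref{L:poly}. The operator $PX$ acts on $V_1$ as left multiplication by a skew-Hermitian $m_0\times m_0$ matrix, and on $V'$ by zero. Hence $PXz=\alpha z$ for some $\alpha\in\n$. Indeed, when $\F=\mathbb C$, the trace can be removed by changing the matrix on a line orthogonal to the $2n$ columns of $z$. As $f|_{V^2}$ is $H$-invariant, $df_z(Xz)=0$.

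By \eqref{E:open}, the polynomial $z\mapsto df_z(Xz)$ vanishes on an open subset of $T^2$, and so it is zero. Thus $f$ is invariant under the identity component of $U(m,\F)$. Since $2n<m$, the groups $O(m)$ and $SO(m)$ have the same orbits in $T^2$, and so $f$ is invariant under $U(m,\F)$ in all cases. By Lemma \ref{L:poly}, $U(m,\F)$ is a Stiefel group.

(b) The space $(W')^\perp=\F^{m\times n}\oplus V'$ is invariant under $U(m,\F)$. As $2n\leq m_0$, any pair of its vectors can be moved into $V$ by this group. So it satisfies the gradient condition of Lemma \ref{L:poly}.

(c) Choose a line in the subspace of (a). The corresponding reflection in $U(m,\F)$ fixes a proper totally geodesic subspace that contains $V$. If $V$ is maximal, the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fam}]
Consider a regular open subfamily. By \eqref{E:delta} and Lemma \ref{L:plateau}, the terms $\delta_j$ with $0<\delta_j<k$ are distinct. So if $\delta_8<k$, the dimension of the family is at most
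\[
7k+(k-1)+(k-2)+\dots+1=k(k+13)/2,
\]
contrary to hypothesis. Hence $r_8=8k$, and by Proposition \ref{P:core}, the members in a dense subset of the family are of Stiefel type. The orthogonal reflections in these members belong to the isotropy group at $p$. This group is compact, so it contains the reflections in all the members. Nearby involutions in a compact Lie group are conjugate. As the family is connected, all its members are congruent, and so all are of Stiefel type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eight}]
Assume (b). The components in $\F^{m\times n}$ of eight vectors have $8n<m$ columns in total. So the vectors are fixed by a reflection in $U(m,\F)$, and (a) holds.

Conversely, assume (a). By Lemma \ref{L:poly}, the totally geodesic subspaces of codimension $k$ form a real algebraic subset of the Grassmannian, which is a finite union of families. So $T^8$ is covered by the images of finitely many maps $\pi_8$. By Sard's theorem, one of them is a submersion at some point. There $r_8=8k$, and Proposition \ref{P:core} gives (b).
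\end{proof}

\section{Homogeneous spaces}\label{S:hom}

Let $\Sigma$ be a totally geodesic submanifold of codimension $k$. Let $\g$ be a subalgebra of $\ii$, with corresponding group $G$, and put $\g_\Sigma=\g\cap\ii_\Sigma$. For $X\in\g$, let $X^\perp$ denote its normal component along $\Sigma$. For $q\in\Sigma$, put $N_q=\{X^\perp(q):X\in\g\}$. Let $\delta\leq k$ be the largest dimension of $N_q$, and let $\Sigma^\circ$ be the open set where it is attained. Fix $p\in\Sigma^\circ$. In the next two lemmas we replace $\Sigma$ by a small embedded neighbourhood of $p$ in $\Sigma^\circ$. By analyticity this does not change $\g_\Sigma$.

\begin{lemma}\label{L:trans}
The normal spaces at $p$ of the translates $g\Sigma$ that pass through $p$, for $g\in G$ near the identity, form a family $\cW$ of dimension $\dim\g-\dim\g_\Sigma-\delta$. At the member $W=(T_p\Sigma)^\perp$, and for small $x\in V^j$, the rank of $e_x$ is the rank of the map
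\[
X\mapsto\big(X^\perp(\exp_px_1),\dots,X^\perp(\exp_px_j)\big)
\]
on $\{X\in\g:X^\perp(p)=0\}$. In particular, $r_j\leq j\delta$ at every member.
\end{lemma}

\begin{proof}
The map $G\times\Sigma\to M$, $(g,q)\mapsto gq$, has constant rank $\dim\Sigma+\delta$. So its fibre over $p$ is a manifold, whose tangent space at $(e,p)$ consists of the pairs $(X,-X(p))$ with $X^\perp(p)=0$. Map this fibre to the Grassmannian by $(g,q)\mapsto dg\,(T_q\Sigma)^\perp$. Since $\Sigma$ is totally geodesic, the differential sends $(X,-X(p))$ to the element $A$ with $A^tv=-D_vX^\perp$, where $D$ is the Levi-Civita connection. Moreover, $X^\perp$ is a Jacobi field along each geodesic of $\Sigma$. As it vanishes at $p$,
\[
X^\perp(\exp_pv)=-d(\exp_p)_v(A^tv)\quad\text{for all small }v\in V.
\]
This gives the statement about $e_x$, and shows that $A=0$ if and only if $X\in\g_\Sigma$. The same reasoning applies at every point of the fibre, with a translate in place of $\Sigma$. So the map to the Grassmannian has constant rank $\dim\g-\delta-\dim\g_\Sigma$, and the lemma follows.
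\end{proof}

Recall that a nonzero adjoint orbit of a complex simple Lie algebra has dimension at least that of the minimal nilpotent orbit. The latter is $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number \cite{CM,Wa}, and this is at least twice the rank. By complexifying, we see that \emph{every nonzero adjoint or coadjoint orbit of a real simple Lie algebra of rank $r$ has dimension at least $2r$}.

\begin{lemma}\label{L:iso}
Suppose that $\g$ is simple, of rank greater than $9k$. Then the family of Lemma \ref{L:trans} has $r_j=j\delta$ for all $j\leq8$, at all members near $W$.
\end{lemma}

\begin{proof}
For $q\in\Sigma$, let $\Lambda_q\sq\g^*$ be the $\delta$-dimensional space of functionals $X\mapsto\<X(q),w\>$, where $w$ is normal to $\Sigma$ at $q$. We claim that if $E\sq\g^*$ is a subspace of dimension at most $8k$, then $\Lambda_q\cap E=0$ for a dense set of points $q$.

Suppose not. Then on some open subset of $\Sigma$, the space $\Lambda_q\cap E$ has constant positive dimension. On a smaller open set there is a smooth normal field $w$ whose functionals $\lambda_q$ are nonzero and lie in $E$, and for which the map $q\mapsto\lambda_q$ has constant rank. Let $Z$ be a level set of this map and let $\lambda$ be its value there. The codimension of $Z$ is at most $8k$ in $\Sigma$, and so at most $9k$ in $M$. Near a point $q\in Z$, extend $\<\cdot,w\>$ to a 1-form $\theta$ on $M$. Then $\theta$ pulls back to zero on $Z$, and for each $X\in\g$ the function $\theta(X)$ has the constant value $\lambda(X)$ on $Z$. So if $X,Y\in\g$ are tangent to $Z$ at $q$, then at $q$,
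\[
0=d\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y])=-\lambda([X,Y]).
\]
Thus the skew form $\lambda([\cdot,\cdot])$ on $\g$ has an isotropic subspace of codimension at most $9k$, and so its rank is at most $18k$. But this rank is the dimension of the coadjoint orbit of $\lambda$, which exceeds $18k$. This proves the claim.

Put $q_0=p$. By the claim, we can choose $q_1,\dots,q_8$ near $p$, one after another, so that the sum $\Lambda_{q_0}+\dots+\Lambda_{q_8}$ is direct. Dually, the map $X\mapsto(X^\perp(q_0),\dots,X^\perp(q_8))$ is onto $N_{q_0}\times\dots\times N_{q_8}$. By Lemma \ref{L:trans}, $r_j=j\delta$ at $W$ for $j\leq8$. By semicontinuity, the same holds at nearby members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The translates of $\Sigma$ are maximal and are not of Stiefel type.

(a) Take $\g=\ii$ in Lemma \ref{L:trans}. By Theorem \ref{T:fam},
\[
\dim\ii-\dim\ii_\Sigma\leq\delta+k(k+13)/2\leq k(k+15)/2.
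\]

(b) Suppose that $\g$ is simple, of rank greater than $9k$, and is not contained in $\ii_\Sigma$. Then $\delta>0$. By Lemma \ref{L:iso}, there is a regular family of translates with $\delta_1=\dots=\delta_8=\delta$. By Lemma \ref{L:plateau} and maximality, $\delta=k$. So by Proposition \ref{P:core}, $\Sigma$ is of Stiefel type, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:refl}]
We show by induction on $k<r/9$ that the reflection in any totally geodesic subspace $V\sq T_pM$ of codimension $k$ is an isometry of $M$. This is trivial for $k=0$. For $k>0$, apply Lemma \ref{L:iso} to the transitive group, for which $\delta=k$ and $\Sigma^\circ=\Sigma$. Then Proposition \ref{P:core} gives $W=W_1\oplus W'$, with $W_1\neq0$. The reflection in $W_1^\perp$ belongs to the Stiefel group. The subspace $(W')^\perp$ is totally geodesic and has codimension less than $k$, so by induction the reflection in it is an isometry. The product of these two reflections is the reflection in $V$.
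\end{proof}

\begin{proof}[Proof of Theorem \ref{T:index}]
We may assume that the group $G$ is simply connected. Suppose that it has a proper totally geodesic submanifold $\Sigma$ of codimension $k<r/9$. We may take $\Sigma$ to be maximal. The Killing fields that generate left translations form a simple algebra of rank $r$, and they are not all tangent to $\Sigma$. So by Theorem \ref{T:main}(b), $\Sigma$ is of Stiefel type. After a translation, its Stiefel group fixes the identity. The rotations of the first two coordinates of $\F^m$ form a one-parameter group, whose generator has rank $2n\dim_\R\F=2k$ on $T_eG$.

The left translations form a normal subgroup of the identity component of the isometry group. This is due to Ochiai and Takahashi \cite{OT} for compact $G$, and to Gordon \cite{Go} for noncompact $G$. So our one-parameter group acts by automorphisms of $G$, and its generator is $\ad(Y)$ for some $Y\neq0$. The adjoint orbit of $Y$ then has dimension $2k<2r$, which is impossible.
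\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cpt}]
First suppose that $\Sigma$ is not of Stiefel type. Since $M$ is compact and simply connected, the semisimple algebra $\g=[\ii,\ii]$ is transitive. By Theorem \ref{T:main}, $\g_\Sigma$ has codimension at most $c$ in $\g$. The kernel $\mathfrak a$ of the orthogonal representation of $\g_\Sigma$ on $\g/\g_\Sigma$ is an ideal of $\g$, and
\[
\dim\g/\mathfrak a\leq c+c(c-1)/2=c(c+1)/2.
\]
The corresponding normal subgroup is compact and preserves $\Sigma$. Its orbits are the fibres of a Riemannian submersion onto a homogeneous space of dimension at most $\dim\g/\mathfrak a$. The image of $\Sigma$ is totally geodesic, because the geodesics tangent to it lift to horizontal geodesics tangent to $\Sigma$. So (b) holds.

Now suppose that $\Sigma$ is of Stiefel type at $p$, with normal space $W$. Let $K$ be the identity component of the isotropy group at $p$. Since $m-1\geq8n$, the orbit of $W$ under the Stiefel group has $r_8=8k$, and hence so does the family $K\cdot W$. Apply Proposition \ref{P:core} to this family, and from now on let $U(m,\F)$ be the Stiefel group that it provides. By parts (a) and (c), the orbits of $W$ under $K$ and $U(m,\F)$ agree near $W$, and so they coincide. Hence $K$ normalises the closed group generated by the reflections in the hyperplanes of $\F^m$. So the Lie algebra $\n=\su(m,\F)$ of that group is an ideal of the isotropy algebra.

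It follows that, as an $\n$-module, $\ii$ is the direct sum of $\n$, a module $\p\cong\F^{m\times n}$, and the centraliser $\z$ of $\n$. The adjoint module of $\n$ occurs only once, so $\n$ lies in a single simple ideal $\s$ of $\ii$, and $\p=[\n,\p]\sq\s$. As $m\geq9$, the module $\F^m$ does not occur in its real tensor square, so $[\p,\p]\sq\n+\z$. Thus $(\s,\n+(\z\cap\s))$ is a compact symmetric pair, in which the ideal $\n$ of the isotropy algebra acts by $n$ copies of its standard representation. In Cartan's list \cite[Chapter X]{He}, only the Grassmannian pair has this property. So $\s=\su(m+n,\F)$, with $\n$ embedded in the standard way. Since $\n$ vanishes at $p$, the orbit of $p$ under $\s$ is a quotient of the Stiefel manifold. As $\s$ is an ideal and $M$ is homogeneous, the same is true of every orbit. So (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:nil}]
By Wilson's theorem \cite{Wi}, every isometry that fixes the identity is an automorphism. So if $\Sigma$ is of Stiefel type, it is a left translate of the fixed subgroup of an isometric automorphism. Otherwise, by Theorem \ref{T:main}(a), $\Sigma$ is invariant under left translation by a connected subgroup of codimension at most $k(k+15)/2$.
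\end{proof}

\section{Examples}\label{S:ex}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
(a) Put $l=k-1$. The Heisenberg algebra has an orthonormal basis $\{X_1,Y_1,\dots,X_l,Y_l,Z\}$ whose nonzero relations are $[X_i,Y_i]=\lambda_iZ$, with $\lambda_i>0$. Define $J$ on $Z^\perp$ by $[U,U']=\<JU,U'\>Z$. The Levi-Civita connection is given, for $U,U'\in Z^\perp$, by
\[
D_UU'=\tfrac12[U,U'],\qquad D_UZ=D_ZU=-\tfrac12JU,\qquad D_ZZ=0.
\]
So each Lagrangian subspace $L$ of $Z^\perp$ is a totally geodesic abelian subalgebra of codimension $k$, with $L^\perp=JL\oplus\Span(Z)$. These subspaces form a family of dimension $l(l+1)/2=k(k-1)/2$. None is of Stiefel type, as that would require an algebra of dimension at least $9k$.

To see that $L$ is maximal, take a nonzero $X\in L$ and put $\mu=\|JX\|^2$. The Jacobi operator $R_X=R(\cdot,X)X$ vanishes on $\Span(JX,Z)^\perp$, and
\begin{align*}
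R_X(JX)&=-\tfrac34\mu\,JX,& R_XZ&=\tfrac14\mu\,Z,\\
(D_XR_X)(JX)&=-\tfrac12\mu^2Z,&(D_XR_X)Z&=-\tfrac12\mu\,JX.
\end{align*}
Let $V$ be a totally geodesic subspace that properly contains $L$. It is invariant under all these operators, and it contains a vector with a nonzero component along $Z$ or along some $JX$. By the first line, $V$ contains $Z$ or some $JX$. By the second line, it contains $Z$ and all of $JL$. So $V$ is the whole algebra.

By \cite{Wi}, the isotropy group consists of the orthogonal automorphisms, and two subgroups are congruent only if they are congruent under this group. If the $\lambda_i$ are distinct, it has dimension $l<l(l+1)/2$, so the subspaces $L$ are not all congruent. If the $\lambda_i$ are equal, it contains $U(l)$, which permutes the subspaces $L$ transitively. Then $\ii_\Sigma$ has codimension at least $l(l+1)/2$.

(b) In \cite{CHN1}, an inner product is constructed on $L_n$ for which an abelian subalgebra of codimension two is totally geodesic. The hyperplanes of this subalgebra are totally geodesic subalgebras of codimension three, and they form a projective space of dimension $n-3$. For $n\geq4$, the lower central series and the abelian ideal of codimension one form a complete flag of characteristic ideals. So the group of orthogonal automorphisms is finite.
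\end{proof}

\section*{Appendix}

Lemma \ref{L:AVE} is a consequence of the method and the tables of \cite{AVE}. We include the short deduction. The \emph{index} of a real representation $V$ of a compact simple Lie algebra is the number $\ell$ such that $\tr_V(X^2)=\ell\,\tr(\ad(X)^2)$ for all $X$. It is additive under direct sums. The irreducible complex representations of index less than one are listed in \cite{AVE}; see also \cite[\S7]{PV}. From this list, the only nontrivial irreducible real representations with $\ell\leq1/6$ are, up to automorphisms, the standard representations of
\[
\mathfrak{so}(m)\ \ (m\geq8),\qquad\su(m)\ \ (m\geq6),\qquad\mathfrak{sp}(m)\ \ (m\geq5).
\]
Their indices are $1/(m-2)$, $1/m$ and $1/(m+1)$ respectively.

\begin{proof}[Proof of Lemma \ref{L:AVE}]
Points on principal orbits are dense, so some such point of $V^6$ has a nonzero isotropy algebra $\s$. This algebra acts trivially on the normal space to the orbit. So as an $\s$-module, $V^6$ is the sum of $\h/\s$ and a trivial module. Take a nonzero $X\in\s$, and write $X=X_0+X_1+\dots+X_s$, where $X_0$ is central and the other $X_i$ lie in the simple ideals of $\h$. Let $\ell_i$ be the index of $V$ for the $i$th ideal. The centre and the simple ideals are mutually orthogonal for any invariant form. So, using Hilbert--Schmidt norms,
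\[
6\|X_0\|_V^2+6\sum_{i\geq1}\ell_i\|\ad(X_i)\|^2=6\|X\|_V^2=\|\ad(X)\|^2_{\h/\s}\leq\sum_{i\geq1}\|\ad(X_i)\|^2.
\]
As $X\neq0$, some simple ideal $\n$ has $\ell_i\leq1/6$. By the list above, $\n\cong\su(m_0,\F)$, and $V$ is the sum of a trivial module and $n\geq1$ copies of $\F^{m_0}$. For $\mathfrak{so}(8)$ there is room for only one nontrivial summand, so triality causes no ambiguity. Finally, $n/(m_0+1)\leq1/6$ gives $m_0\geq6n-1\geq5n$.
\end{proof}

\end{document}
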